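\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}

\title{Haiman's conjecture in the dominant range}
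\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_w$ be a Kazhdan--Lusztig basis element of the Hecke algebra of $S_n$, and let $\phi^\lambda$ be a monomial character. Haiman conjectured that $\phi^\lambda(C_w)$ has nonnegative and unimodal coefficients. Let $S_\nu$ be a Young subgroup generated by left descents of $w$. We prove both parts of the conjecture whenever every integer vector between $\nu$ and $\lambda$ in dominance order is weakly decreasing. The Schubert variety need not be smooth, and $\lambda$ may have any number of rows and columns. The proof factors a canonical basis element of the $q$-Schur algebra through the sum of two flags, and it gives a formula for $\phi^\lambda(C_w)$ without subtraction. The conjecture is not settled here outside this range.
\end{abstract}
\maketitle

\section{Introduction}

The Kazhdan--Lusztig basis $\{C_w\}$ of a Hecke algebra \cite{KL79} expands positively in the standard basis, for every Coxeter group \cite{EW14}. It also expands positively in the hybrid bases. This is due to Grojnowski and Haiman \cite{GH07} for Weyl groups of symmetrizable Kac--Moody algebras, and to Xie and Zhou \cite{XZ26} in general. In each of these theorems, the coefficients are multiplicities of objects in a category.

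A positivity conjecture of Haiman \cite{Hai93} has resisted this method, because it concerns virtual characters. Let $\cH$ be the Hecke algebra of $S_n$ over $\bbZ[v,v^{-1}]$, and let $\chi^\mu$ be its irreducible characters. Expand a monomial symmetric function in Schur functions, and define the \textbf{monomial character} $\phi^\lambda$ by the same coefficients:
\begin{equation}\label{eq:phi}
 m_\lambda=\sum_{\mu}L_{\lambda\mu}s_\mu,\qquad
 \phi^\lambda=\sum_{\mu}L_{\lambda\mu}\chi^\mu .
\end{equation}
The integers $L_{\lambda\mu}$ have both signs. Put $[k]=v^{k-1}+v^{k-3}+\dots+v^{1-k}$, and let $\cU$ be the set of finite sums of the $[k]$ with $k\geq1$, including $0$. By the Clebsch--Gordan rule, $\cU$ is closed under products. A Laurent polynomial whose exponents all have the same parity lies in $\cU$ exactly when its coefficients are nonnegative integers, symmetric about degree $0$, and unimodal.

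\begin{conjecture}[{\cite[Conjecture 2.1]{Hai93}}]\label{conj}
For all $w\in S_n$ and all partitions $\lambda$ of $n$, we have $\phi^\lambda(C_w)\in\cU$.
\end{conjecture}

If the Schubert variety of $w$ is smooth, the polynomials $\phi^\lambda(C_w)$ are the elementary coefficients of a chromatic quasisymmetric function \cite{CHSS16}. So this special case already contains the Stanley--Stembridge conjecture, proved by Hikita \cite{Hik24}. It also contains the Shareshian--Wachs conjecture, whose nonnegativity part was announced in \cite{OAI26}. Without smoothness, McNulty verified the conjecture for $n\leq10$ \cite{McN26a} and proved it for hooks \cite{McN26b}. One of his proofs of nonnegativity for hooks rests on hybrid positivity. Abreu and Nigro \cite{AN22} proposed a geometric approach to the general case.

We do not prove the whole conjecture. We prove it, including unimodality, on a cone of pairs $(w,\lambda)$ which has full dimension when the number of descent blocks of $w$ is fixed. Hooks and smooth permutations have density zero in this count.

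\subsection{The positivity theorem}

A composition $\nu=(\nu_1,\dots,\nu_N)$ of $n$ is allowed to have zero parts. Let $S_\nu\subset S_n$ be its Young subgroup and $w_\nu$ the longest element of $S_\nu$. We write $\nu\leq\lambda$ if $\nu_1+\dots+\nu_i\leq\lambda_1+\dots+\lambda_i$ for all $i$. Here zeros are appended when needed, and the parts are not reordered.

\begin{definition}
Let $\nu$ be a composition of $n$ with $N$ parts, and let $\lambda\geq\nu$ be a partition of $n$. Put $\gamma_i=\sum_{j\leq i}(\lambda_j-\nu_j)$. We call $(\nu,\lambda)$ a \textbf{dominant pair} if
\begin{equation}\label{eq:dominant}
 \lambda_i-\lambda_{i+1}\geq2\gamma_i\qquad(1\leq i<N).
\end{equation}
\end{definition}

Equivalently, every $\kappa\in\bbZ^N$ with $\nu\leq\kappa\leq\lambda$ is weakly decreasing; see \eqref{eq:gap}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(\nu,\lambda)$ be a dominant pair.
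\begin{enumerate}
\item If every simple reflection of $S_\nu$ is a left descent of $w$, then $\phi^\lambda(C_w)\in\cU$.
\item For every $w\in S_n$, we have $\phi^\lambda(C_{w_\nu}C_w)\in\cU$.
\end{enumerate}
\end{theorem}

No condition is placed on the right descents of $w$. If $\nu\not\leq\lambda$, both values in the theorem are zero (Lemma \ref{lem:trace}).

\subsection{The factorization theorem}\label{sec:intro-factor}

Let $V=\mathbb C^n$. Let $\cF_\nu$ be the variety of flags
\[
 F=(0=F_0\subset F_1\subset\dots\subset F_N=V),\qquad \dim F_i/F_{i-1}=\nu_i.
\]
Each $\GL(V)$-orbit $O$ on a product of two such varieties gives a canonical basis element $b_O$ of the $q$-Schur algebra (Section \ref{sec:schur}).

Let $O$ be the orbit of $(F,F')\in\cF_\nu\times\cF_\nu$. The subspaces $G_i=F_i+F_i'$ form a flag $G=F+F'$. Let $\kappa(O)$ be its type, and put
\[
 \beta_i(O)=\dim G_i-\dim F_i .
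\]
Let $O^-$ and $O^+$ be the orbits of $(F,G)$ and $(G,F')$.

\begin{theorem}\label{thm:factor}
Write $\kappa=\kappa(O)$, and suppose that
\begin{equation}\label{eq:criterion}
 \kappa_i-\kappa_{i+1}\geq2\beta_i(O)\qquad(1\leq i<N).
\end{equation}
Then $b_O=b_{O^-}\,b_{O^+}$.
\end{theorem}

Theorem \ref{thm:main} follows by exchanging the two factors. A trace takes the same value on $b_O$ as on $b_{O^+}b_{O^-}$. The latter is a combination of canonical basis elements with coefficients in $\cU$, and it lives on flags of type $\kappa$. If $O$ is not the diagonal, then $\kappa$ is strictly larger than $\nu$. We repeat the step until we reach a diagonal orbit or a type that is not below $\lambda$. Condition \eqref{eq:dominant} guarantees that Theorem \ref{thm:factor} applies at every step.

Both ideas have precedents. Moving a factor around a trace is the basic step in the annular evaluation of webs by Queffelec and Rose \cite{QR18}. Their reduction uses subtraction in general, and the point here is to avoid it. For $N=2$, Theorem \ref{thm:factor} follows from Lusztig's description of the canonical basis of modified quantum $\mathfrak{sl}_2$ \cite[\S25.3]{Lus93}. Our proof for general $N$ is a smallness estimate in the spirit of Zelevinsky \cite{Zel83}. The source of the map is singular, so we make the estimate on every stratum.

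The paper is organized as follows. Section \ref{sec:prelim} recalls the Schur algebra and extends the monomial characters to it. Section \ref{sec:sum} contains the dimension estimates for the sum of two flags, and Section \ref{sec:factor} proves Theorem \ref{thm:factor}. In Section \ref{sec:positive} we prove Theorem \ref{thm:main} and give some applications.

\section{Hecke algebra and Schur algebra}\label{sec:prelim}

\subsection{Hecke algebra}

We use the normalization
\[
 T_s^2=(v^{-2}-1)T_s+v^{-2},\qquad C_s=v(T_s+1).
\]
Thus $C_w$ is the element $C_w'$ of \cite{KL79,Hai93}, with $q=v^{-2}$. The characters are labelled so that $\chi^{(n)}(T_w)=q^{\ell(w)}$.

Let $K_{\mu\nu}$ be the coefficient of $x_1^{\nu_1}\cdots x_N^{\nu_N}$ in $s_\mu$. It is zero unless $\nu\leq\mu$. Similarly, $L_{\lambda\mu}=0$ unless $\mu\leq\lambda$. Put $[\nu]!=\prod_i[1][2]\cdots[\nu_i]$. We need two known facts.
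\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item $\chi^\mu(C_w)\in\bbN[v,v^{-1}]$ for all $\mu$ and $w$ \cite[Lemma 1.1]{Hai93}.
\item Over $\bbQ(v)$, the element $C_{w_\nu}/[\nu]!$ is an idempotent. Its rank on the simple module with character $\chi^\mu$ is $K_{\mu\nu}$ (Young's rule).
\end{enumerate}

\subsection{Convolution on partial flag varieties}\label{sec:schur}

We recall the geometric construction of the $q$-Schur algebra \cite{BLM90,GL92}. Sheaves have coefficients in $\bbQ$, and intersection complexes are normalized to be perverse. Put $d_\nu=\dim\cF_\nu$.

The group $\GL(V)$ has finitely many orbits on $\cF_\nu\times\cF_\kappa$. The orbit of $(F,G)$ is determined by the numbers $\dim(F_i+G_j)$. Each stabilizer is the unit group of a finite-dimensional algebra, so it is connected. Hence the simple equivariant perverse sheaves are the complexes $\IC_O$ of the orbit closures.

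Let $\cS_{\nu\kappa}$ be the split Grothendieck group of direct sums of shifts of the $\IC_O$, with $v$ acting by the shift $[1]$. The classes $b_O$ of the $\IC_O$ form a basis over $\bbZ[v,v^{-1}]$. The convolution
\[
 K*K'=p_{13*}\bigl(p_{12}^*K\otimes p_{23}^*K'\bigr)[-d_\kappa]
\]
defines associative products $\cS_{\nu\kappa}\times\cS_{\kappa\eta}\to\cS_{\nu\eta}$. The unit of $\cS_{\nu\nu}$ is $1_\nu=b_{\Delta_\nu}$, where $\Delta_\nu$ is the diagonal. For $\omega=(1^n)$, the ring $\cS_{\omega\omega}$ is $\cH$, and its basis is $\{C_w\}$.

Let $e_\nu\in\cS_{\omega\nu}$ and $f_\nu\in\cS_{\nu\omega}$ be the basis elements given by the graph of the projection $p:\cF_\omega\to\cF_\nu$.

\begin{lemma}\label{lem:convolution}
The following statements hold.
\begin{enumerate}
\item In a product of two basis elements, every coefficient lies in $\cU$.
\item $f_\nu e_\nu=[\nu]!\,1_\nu$ and $e_\nu f_\nu=C_{w_\nu}$.
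\item If $b$ is a basis element of $\cS_{\nu\nu}$, then $e_\nu bf_\nu=C_y$ for some $y\in S_n$.
\item If every simple reflection of $S_\nu$ is a left descent of $w$, then $C_w=e_\nu b$ for a basis element $b$ of $\cS_{\nu\omega}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $O_1\subset\cF_\nu\times\cF_\kappa$ and $O_2\subset\cF_\kappa\times\cF_\eta$ be orbits. Their closures are locally trivial fibrations over $\cF_\kappa$ with irreducible fibres. Therefore
\[
 p_{12}^*\IC_{O_1}\otimes p_{23}^*\IC_{O_2}[-d_\kappa]
\]
is the intersection complex of $\overline{O_1}\times_{\cF_\kappa}\overline{O_2}$. The map $p_{13}$ is projective. By the decomposition theorem and the relative hard Lefschetz theorem \cite[6.2.5, 6.2.10]{BBD82}, the graded multiplicity of each $\IC_O$ in the direct image is the character of a finite-dimensional $\mathfrak{sl}_2$-module. So it lies in $\cU$.

(ii)--(iv) The map $p$ is smooth and projective. Its fibres are products of complete flag varieties, with symmetrized Poincar\'e polynomial $[\nu]!$. This gives the first formula in (ii).

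Multiplication by $e_\nu$ on the left, or by $f_\nu$ on the right, is pullback along $p$ in the corresponding factor, shifted to preserve perversity. It sends the intersection complex of an orbit closure to that of its preimage. This gives the second formula in (ii), and also (iii). The hypothesis of (iv) says that the orbit closure of $w$ is a preimage from $\cF_\nu\times\cF_\omega$, so (iv) follows as well.
\end{proof}

\subsection{Monomial characters of the Schur algebra}

We extend any trace $\tau$ of $\cH$ by the formula
\begin{equation}\label{eq:extend}
 \tau(x)=\frac{\tau(e_\nu xf_\nu)}{[\nu]!}\in\bbQ(v)\qquad(x\in\cS_{\nu\nu}).
\end{equation}

\begin{lemma}\label{lem:trace}
Let $x\in\cS_{\nu\kappa}$ and $y\in\cS_{\kappa\nu}$.
\begin{enumerate}
\item $\tau(xy)=\tau(yx)$.
\item If $\kappa$ is a partition, then $\phi^\lambda(1_\kappa)$ is $1$ for $\kappa=\lambda$ and $0$ otherwise.
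\item If $\kappa\not\leq\lambda$, then $\phi^\lambda$ vanishes on $\cS_{\kappa\kappa}$.
\item Suppose that $\kappa\not\leq\lambda$ and that $x,y$ are basis elements. Then $\phi^\lambda(b)=0$ for every basis element $b$ occurring in $xy$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The elements $X=e_\nu xf_\kappa$ and $Y=e_\kappa yf_\nu$ lie in $\cH$. By Lemma \ref{lem:convolution}(ii),
\[
 [\nu]!\,[\kappa]!\,\tau(xy)=\tau(XY)=\tau(YX)=[\nu]!\,[\kappa]!\,\tau(yx).
\]

(ii) By (H2), $\chi^\mu(1_\kappa)=K_{\mu\kappa}$. The matrices $L$ and $K$ are inverse to each other.

(iii) Let $\mu\leq\lambda$. Then $\kappa\not\leq\mu$, so (H2) shows that $C_{w_\kappa}$ acts by zero on the simple module with character $\chi^\mu$. For $z\in\cS_{\kappa\kappa}$ we have
\[
 C_{w_\kappa}\,e_\kappa zf_\kappa=[\kappa]!\,e_\kappa zf_\kappa .
\]
Hence $\chi^\mu(z)=0$. Now use \eqref{eq:phi}.

(iv) Write $xy=\sum_bc_b\,b$, and let $\mu\leq\lambda$. By (i) and the proof of (iii),
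\[
 \sum_bc_b\,\chi^\mu(e_\nu bf_\nu)=0.
\]
All the factors lie in $\bbN[v,v^{-1}]$, by Lemma \ref{lem:convolution}(i),(iii) and (H1). Thus $\chi^\mu(b)=0$ whenever $c_b\neq0$. Use \eqref{eq:phi} again.
\end{proof}

\section{The sum of two flags}\label{sec:sum}

In this section and the next, we fix an orbit $O\subset\cF_\nu\times\cF_\nu$. Write $\kappa=\kappa(O)$ and $\beta_i=\beta_i(O)$. Let $\alpha_i\in\bbZ^N$ have entries $1,-1$ in positions $i,i+1$ and zeros elsewhere. Then
\begin{equation}\label{eq:kappa}
 \kappa=\nu+\sum_{i=1}^{N-1}\beta_i\alpha_i .
\end{equation}
In particular $\kappa\geq\nu$, and equality holds only for $O=\Delta_\nu$.

\subsection{The convolution variety}

Put
\[
 Z=\overline{O^-}\times_{\cF_\kappa}\overline{O^+},\qquad
 \pi:Z\to\cF_\nu\times\cF_\nu,\quad(F,G,F')\mapsto(F,F').
\]
The variety $Z$ is irreducible. It is the union of the strata $S=O_1\times_{\cF_\kappa}O_2$, where $O_1\subset\overline{O^-}$ and $O_2\subset\overline{O^+}$ are orbits. Let $S_0=O^-\times_{\cF_\kappa}O^+$ be the open stratum.

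Every point of $Z$ satisfies $F_i+F_i'\subset G_i$, since this is a closed condition. We call
\begin{equation}\label{eq:defect}
 \delta=(\delta_1,\dots,\delta_{N-1}),\qquad\delta_i=\dim G_i/(F_i+F_i'),
\end{equation}
the \textbf{defect} of the point. If $(F,F')$ lies in the orbit $O'$, then $\delta_i=\beta_i-\beta_i(O')$.

\begin{lemma}\label{lem:birational}
The points of $S_0$ of defect zero are exactly the points of $\pi^{-1}(O)$, and $\pi^{-1}(O)\to O$ is an isomorphism. Consequently, $b_O$ occurs in $b_{O^-}b_{O^+}$ with coefficient $1$.
\end{lemma}

\begin{proof}
A point of $Z$ over $(F,F')\in O$ has defect zero, so it is $(F,F+F',F')$. This triple lies in $S_0$ by the definition of $O^\pm$, and it depends algebraically on $(F,F')\in O$.

Conversely, let $(F,G,F')\in S_0$ have defect zero. For $i\leq j$ we have
\[
 F_i'+F_j=G_i+F_j,\qquad F_i+F_j'=G_i+F_j'.
\]
So all the numbers $\dim(F_i+F_j')$ are determined by $O^-$ and $O^+$. Therefore $(F,F')\in O$.

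Defect zero is an open condition. Hence $\pi^{-1}(O)$ is open and dense in $Z$, and $\pi(Z)=\overline O$. The complex $\IC_{O^-}*\IC_{O^+}$ is the direct image of the intersection complex of $Z$. It is supported on $\overline O$, and its restriction to $O$ is $\bbQ[\dim O]$. This gives the last assertion.
\end{proof}

\subsection{Two dimension estimates}

\begin{lemma}\label{lem:fibre}
A fibre of $\pi$ whose points have defect $\delta$ has dimension at most $\sum_i\delta_i\kappa_{i+1}$.
\end{lemma}

\begin{proof}
Fix $(F,F')$, and choose $G_{N-1},G_{N-2},\dots,G_1$ in this order. The space $G_i$ contains $F_i+F_i'$ with codimension $\delta_i$. It lies in $G_{i+1}$ with codimension $\kappa_{i+1}$. So it varies in a Grassmannian of dimension $\delta_i\kappa_{i+1}$.
\end{proof}

The second estimate is uniform over all strata. This is why we need no information about the singularities of $\overline{O^-}$ and $\overline{O^+}$.

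\begin{proposition}\label{prop:codim}
In every stratum $S$ of $Z$, the points of defect $\delta$ form a subset of codimension at least
\begin{equation}\label{eq:codim}
 c(\delta)=\sum_{i=1}^{N-1}\delta_i(\kappa_i-2\beta_i+\delta_i).
\end{equation}
\end{proposition}

\begin{proof}
We turn the condition on the defect into a rank condition on a linear map. Fix a point $(E,G,E')\in S$, and let $P\subset\GL(V)$ be the stabilizer of $G$. The fibre $S_G$ of $S$ over $G$ is the $(P\times P)$-orbit of $(E,E')$. Since $\GL(V)$ acts transitively on $\cF_\kappa$, it suffices to bound the codimension in $S_G$.

Regard $G$ as a representation $G_1\to G_2\to\dots\to G_N$ of the linearly oriented quiver of type $A_N$. It is projective, and the indecomposable projective generated at vertex $i$ occurs in it $\kappa_i$ times. So $\Hom(G,-)$ is exact, and
\begin{equation}\label{eq:hom}
 \dim\Hom(G,X)=\sum_i\kappa_i\dim X_i
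\end{equation}
for every representation $X$. The group $P$ is the automorphism group of $G$, so it is open in $\End(G)$.

The flags $E$ and $E'$ are subrepresentations of $G$. Let $r:G\to G/E$ and $r':G\to G/E'$ be the projections. Put $M=G/E\oplus G/E'$. Then $\dim M_i=2\beta_i$ for $i<N$, and $M_N=0$. Consider the maps
\[
 S_G\xleftarrow{\ a\ }P\times P\xrightarrow{\ h\ }\Hom(G,M),\qquad
 a(g,g')=(g^{-1}E,\,g'^{-1}E'),\quad h(g,g')=(rg,\,r'g').
\]
The map $a$ is smooth and surjective. By the projectivity of $G$, the map $h$ is the restriction of a surjective linear map $\End(G)^2\to\Hom(G,M)$. So $h$ is smooth too.

Let $(F,F')=a(g,g')$ and $u=h(g,g')$. The kernel of $u$ at vertex $i$ is $F_i\cap F_i'$. If $(F,G,F')$ has defect $\delta$, then
\[
 \operatorname{rank}u_i=\dim G_i-2\dim F_i+\dim(F_i+F_i')=2\beta_i-\delta_i .
\]
It therefore suffices to bound the codimension of
\[
 D=\{u\in\Hom(G,M):\dim\operatorname{coker}u_i=\delta_i\text{ for }1\leq i<N\}.
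\]

Let $Q$ be the variety of subrepresentations $U\subset M$ with $\dim M_i/U_i=\delta_i$. It lies in a product of Grassmannians, so
\[
 \dim Q\leq\sum_i\delta_i(2\beta_i-\delta_i).
\]
By exactness and \eqref{eq:hom}, the subspace $\Hom(G,U)$ has codimension $\sum_i\kappa_i\delta_i$ in $\Hom(G,M)$ for each $U\in Q$. The set $D$ is contained in the union of these subspaces. Hence its codimension is at least $\sum_i\kappa_i\delta_i-\dim Q\geq c(\delta)$.
\end{proof}

\section{Factorization of canonical basis elements}\label{sec:factor}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Put
\[
 \cL=p_{12}^*\IC_{O^-}\otimes p_{23}^*\IC_{O^+}[-d_\kappa].
\]
Then $b_{O^-}b_{O^+}$ is the class of $\pi_*\cL$. A stratum $S=O_1\times_{\cF_\kappa}O_2$ has dimension $\dim O_1+\dim O_2-d_\kappa$. The support conditions for $\IC_{O^-}$ and $\IC_{O^+}$ show that
\begin{equation}\label{eq:support}
 \cL|_S\text{ lies in degrees }\leq-\dim S,\text{ and in degrees }<-\dim S\text{ if }S\neq S_0.
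\end{equation}

By Lemma \ref{lem:birational}, we only have to exclude the terms $b_{O'}$ with $O'\neq O$. The coefficient of $b_{O'}$ is invariant under $v\mapsto v^{-1}$, by Lemma \ref{lem:convolution}(i). If it were nonzero, the stalk of $\pi_*\cL$ at a point $y\in O'$ would be nonzero in some degree $\geq-\dim O'$. This stalk is $H^*(\pi^{-1}(y),\cL)$. Stratify the fibre by the sets $Y_S=\pi^{-1}(y)\cap S$. It suffices to prove that
\begin{equation}\label{eq:goal}
 H^k_c(Y_S,\cL)=0\qquad\text{for all }S\text{ and all }k\geq-\dim O'.
\end{equation}

Suppose that $Y_S$ is nonempty. Let $m$ be its dimension and $\delta$ the defect of its points. The map $\pi^{-1}(O')\cap S\to O'$ is equivariant, so its source has dimension $\dim O'+m$. Proposition \ref{prop:codim} gives
\begin{equation}\label{eq:dimension}
 \dim O'+m\leq\dim S-c(\delta).
\end{equation}

\smallskip\noindent\emph{(i) The defect is zero.}
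Then $Y_S$ is a point, and $S\neq S_0$ by Lemma \ref{lem:birational}. By \eqref{eq:support} and \eqref{eq:dimension}, the cohomology lies in degrees $<-\dim S\leq-\dim O'$.

\smallskip\noindent\emph{(ii) The defect is nonzero.}
Lemma \ref{lem:fibre} and the hypothesis \eqref{eq:criterion} give
\[
 c(\delta)-m\geq\sum_i\delta_i(\kappa_i-\kappa_{i+1}-2\beta_i+\delta_i)\geq\sum_i\delta_i^2>0.
\]
By \eqref{eq:support}, the group $H_c^k(Y_S,\cL)$ vanishes for $k>2m-\dim S$. By \eqref{eq:dimension},
\[
 2m-\dim S\leq-\dim O'-\bigl(c(\delta)-m\bigr)<-\dim O'.
\]
So \eqref{eq:goal} holds in both cases.
\end{proof}

\section{The positivity theorem}\label{sec:positive}

\subsection{A formula without subtraction}

For an orbit $O\subset\cF_\nu\times\cF_\nu$, define $\rho(O,O')$ by
\begin{equation}\label{eq:rho}
 b_{O^+}\,b_{O^-}=\sum_{O'}\rho(O,O')\,b_{O'}.
\end{equation}
Here $O'$ runs over the orbits on $\cF_{\kappa(O)}\times\cF_{\kappa(O)}$. By Lemma \ref{lem:convolution}(i), $\rho(O,O')\in\cU$.

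A \textbf{chain} from $O$ to $\lambda$ is a sequence of orbits $O=O_0,O_1,\dots,O_l=\Delta_\lambda$ with $l\geq0$. We require that for each $j<l$ the orbit $O_j$ is not a diagonal, and that $O_{j+1}$ consists of pairs of flags of type $\kappa(O_j)$. By \eqref{eq:kappa}, the types increase strictly along a chain. So there are finitely many chains.

\begin{theorem}\label{thm:formula}
Let $(\nu,\lambda)$ be a dominant pair. For every orbit $O\subset\cF_\nu\times\cF_\nu$,
\begin{equation}\label{eq:formula}
 \phi^\lambda(b_O)=\sum\rho(O_0,O_1)\,\rho(O_1,O_2)\cdots\rho(O_{l-1},O_l),
\end{equation}
where the sum is over all chains from $O$ to $\lambda$. In particular, $\phi^\lambda(b_O)\in\cU$.
\end{theorem}

\begin{proof}
Let $\nu\leq\kappa\leq\lambda$. Write $\kappa=\lambda-\sum_i\varepsilon_i\alpha_i$ with $0\leq\varepsilon_i\leq\gamma_i$, and put $\varepsilon_0=\varepsilon_N=0$. By \eqref{eq:dominant},
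\begin{equation}\label{eq:gap}
 \kappa_i-\kappa_{i+1}
 =\lambda_i-\lambda_{i+1}-2\varepsilon_i+\varepsilon_{i-1}+\varepsilon_{i+1}
 \geq2(\gamma_i-\varepsilon_i).
\end{equation}
So $\kappa$ is a partition. Also $(\kappa,\lambda)$ is again a dominant pair, since $\varepsilon_i\leq\gamma_i$.

We argue by induction on $\sum_i\gamma_i$. If $O=\Delta_\nu$, then \eqref{eq:formula} is Lemma \ref{lem:trace}(ii). So assume that $O\neq\Delta_\nu$, and put $\kappa=\kappa(O)$. Then $\kappa>\nu$.

Suppose first that $\kappa\not\leq\lambda$. Then there is no chain from $O$ to $\lambda$. The element $b_O$ occurs in $b_{O^-}b_{O^+}$ by Lemma \ref{lem:birational}, which needs no hypothesis on $O$. Thus $\phi^\lambda(b_O)=0$ by Lemma \ref{lem:trace}(iv).

Now suppose that $\kappa\leq\lambda$. By \eqref{eq:kappa}, we have $\gamma_i-\varepsilon_i=\beta_i(O)$. So \eqref{eq:gap} is the hypothesis of Theorem \ref{thm:factor}. That theorem, Lemma \ref{lem:trace}(i) and \eqref{eq:rho} give
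\[
 \phi^\lambda(b_O)=\phi^\lambda(b_{O^-}b_{O^+})=\phi^\lambda(b_{O^+}b_{O^-})
 =\sum_{O'}\rho(O,O')\,\phi^\lambda(b_{O'}).
\]
The induction hypothesis for $(\kappa,\lambda)$ applies to each $O'$, and \eqref{eq:formula} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Lemma \ref{lem:convolution}(iv), $C_w=e_\nu b$ for a basis element $b$. Hence $\phi^\lambda(C_w)=\phi^\lambda(be_\nu)$. By Lemma \ref{lem:convolution}(i), the element $be_\nu\in\cS_{\nu\nu}$ is a combination of the $b_O$ with coefficients in $\cU$. Now apply Theorem \ref{thm:formula}.

(ii) We have $\phi^\lambda(C_{w_\nu}C_w)=\phi^\lambda(f_\nu C_we_\nu)$. The element $f_\nu C_we_\nu$ is again a combination of the $b_O$ with coefficients in $\cU$.
\end{proof}

\subsection{Adding a staircase}

The orbits on $\cF_\nu\times\cF_\nu$ correspond to the double cosets $S_\nu\backslash S_n/S_\nu$. They also correspond to the $N\times N$ matrices $A$ over $\bbN$ whose row sums and column sums are both $\nu$. The entry $a_{ij}$ counts the nonzero entries of a permutation matrix in block $(i,j)$. Let $O_A$ be the orbit of $A$, and let $w(A)$ be the longest element of its double coset. We have
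\[
 \beta_i(O_A)=\sum_{j\leq i<k}a_{jk}.
\]

Every instance of Conjecture \ref{conj} is the first term of a sequence of instances which are eventually true.

\begin{corollary}\label{cor:staircase}
Let $A$ be the permutation matrix of any $w\in S_n$, and let $\lambda$ be any partition of $n$. For $t\in\bbN$, put
\[
 w^{(t)}=w\bigl(A+t\operatorname{diag}(n-1,n-2,\dots,0)\bigr),\qquad
 \lambda^{(t)}=\lambda+t(n-1,n-2,\dots,0).
\]
Then $\phi^{\lambda^{(t)}}(C_{w^{(t)}})\in\cU$ for all $t\geq2(n-1)$.
\end{corollary}

\begin{proof}
Take $\nu=(1^n)+t(n-1,\dots,0)$. Then $\gamma_i=\lambda_1+\dots+\lambda_i-i$ lies between $0$ and $n-1$. Consecutive parts of $\lambda^{(t)}$ differ by at least $t$. So $(\nu,\lambda^{(t)})$ is a dominant pair.
\end{proof}

\subsection{The size of the dominant range}

Fix $N\geq2$. Let $X_n$ be the set of pairs $(A,\lambda)$ such that $A$ is an $N\times N$ matrix as above with entry sum $n$, and $\lambda$ is a partition of $n$ with $\kappa(O_A)\leq\lambda$. For all other partitions $\lambda$, Lemmas \ref{lem:trace}(iv) and \ref{lem:birational} give $\phi^\lambda(C_{w(A)})=0$.

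\begin{corollary}
There is a constant $c_N>0$ such that, for all large $n$, Conjecture \ref{conj} holds for $(w(A),\lambda)$ for at least $c_N|X_n|$ of the pairs $(A,\lambda)\in X_n$.
\end{corollary}

\begin{proof}
The set $X_n$ consists of the lattice points of $n\Pi$, where $\Pi$ is a rational polytope independent of $n$. The inequalities \eqref{eq:dominant} cut out a rational polytope $\Pi'\subset\Pi$. It suffices to show that $\dim\Pi'=\dim\Pi$.

Choose a strictly decreasing positive real vector $\nu$ with sum $1$. Let all off-diagonal entries of $A$ be $\epsilon^2$, and choose the diagonal so that the row sums are $\nu$. Put $\lambda=\nu+\epsilon\sum_i\alpha_i$. For small $\epsilon>0$, every defining inequality of $\Pi'$ is strict at $(A,\lambda)$.
\end{proof}

By contrast, hooks have density zero in $X_n$. So do smooth permutations, because $w(A)$ contains the pattern $4231$ as soon as $a_{11},a_{12},a_{21},a_{22}$ are all positive.

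\subsection{An example and the limit of the method}

Let $N=2$, and write $b_{a,d}$ for the basis element of $\left(\begin{smallmatrix}a&1\\1&d\end{smallmatrix}\right)$. Here $\nu=(a+1,d+1)$ and $\kappa=(a+2,d)$, so \eqref{eq:criterion} says that $a\geq d$. In this case \eqref{eq:rho} is the commutation relation of quantum $\mathfrak{sl}_2$:
\[
 b_{O^+}b_{O^-}=b_{a+1,d-1}+[a+2-d]\,1_\kappa ,
\]
where the first term is omitted if $d=0$. Thus $\phi^\lambda(b_{a,d})=[\lambda_1-\lambda_2]$ for every partition $\lambda\geq\kappa$. For $a=d=1$, formula \eqref{eq:extend} gives
\[
 \phi^{(3,1)}(C_{4231})=[2]^3,\qquad\phi^{(4)}(C_{4231})=[2]^2[4].
\]

If $a<d$, then $b_{O^-}b_{O^+}=b_{a,d}+[d-a]1_\nu$. So the hypothesis of Theorem \ref{thm:factor} cannot be dropped. Outside the dominant range, such extra terms have to be subtracted, and our argument does not control them. This is why it does not reach the case $t=0$ of Corollary \ref{cor:staircase}, which is the full conjecture.

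\end{document}
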